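\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Global rigidity on algebraic manifolds]{A characterisation of global rigidity on general algebraic manifolds of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A framework on a manifold $M\subset\R^d$ is globally rigid if its edge lengths determine it up to the symmetries of $M$. We characterise generic global rigidity on general compact complete intersections of every dimension $k$ and every codimension. The degrees of the defining equations need only exceed a bound depending on $d$. When $d\geq 2k$ the characterisation is combinatorial and extends to manifolds of revolution: rigidity is governed by the $(k,0)$- or $(k,1)$-sparse matroid, and Hendrickson's necessary conditions are sufficient for global rigidity. In particular, a simple $(k,1)$-circuit is globally rigid on such a manifold of revolution if and only if it is 2-connected.
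\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Call $G=(V,E)$ \emph{$(k,\ell)$-tight} if it has $k|V|-\ell$ edges and no non-empty $S\subseteq V$ induces more than $k|S|-\ell$ of them. Call it a \emph{$(k,\ell)$-circuit} if it has $k|V|-\ell+1$ edges and deleting any one of them leaves a $(k,\ell)$-tight graph. These counts arise when one asks whether the edge lengths of a generic realisation of $G$ determine the realisation, either locally (rigidity) or outright (global rigidity).

Hendrickson \cite{Hen} showed that, apart from small complete graphs, a globally rigid graph in $\R^k$ is $(k+1)$-connected and stays rigid when any edge is deleted. For $k=2$ these conditions are sufficient, by work of Berg and Jord\'an \cite{BJ}, Connelly \cite{Con05}, and Jackson and Jord\'an \cite{JJ}. For every $k\geq 3$ they are not \cite{Con91}. In those dimensions there is a linear-algebraic characterisation, due to Connelly \cite{Con05} and Gortler, Healy and Thurston \cite{GHT}.

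Now constrain the vertices to a manifold. Nixon, Owen and Power \cite{NOP,NOP2} proved that rigidity on the cylinder and on surfaces with a one-dimensional isometry group is governed by $(2,2)$- and $(2,1)$-tight graphs respectively. Jackson, McCourt and Nixon \cite{JMN} found analogues of Hendrickson's conditions for the cylinder, cone and ellipsoid, and conjectured that they are sufficient. Jackson and Nixon developed a stress condition for these surfaces \cite{JN15} and proved the conjecture for the cylinder \cite{JN19}. McCourt and Nixon \cite{MN} gave a recursive construction of the $(2,1)$-circuits as a step towards surfaces of revolution.

For curved manifolds of higher dimension, other than spheres, the closest earlier work replaces the manifold by a generic $k$-dimensional affine subspace at each vertex. Rigidity in that model was characterised for large $d$ by Cruickshank, Guler, Jackson and Nixon \cite{CGJN}, and for $d\geq 2k$ by Jackson, Nixon and Tanigawa \cite{JNT}. This identifies the graphs that are rigid on \emph{some} $k$-dimensional manifold, which may depend on the graph. Global rigidity in that model has been characterised in the plane \cite{GJN} and for line constraints \cite{CMMNT}.

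In this paper we fix a general algebraic manifold, of any dimension and codimension, and determine which graphs are globally rigid on it. For $d\geq 2k$ we prove the $k$-dimensional analogue of the conjecture in \cite{JMN}, with and without rotational symmetry.

The proofs use no recursive construction of circuits. Given two equivalent realisations, we choose a vertex of small degree and show that its two positions can move together while all other vertices stay fixed. A stress then makes the manifold tangent, along this whole motion, to a variety of bounded degree. On a general manifold this forces the two positions to agree up to symmetry. Varying a single vertex is in the spirit of Tanigawa's vertex removal argument \cite{Tan}. The transfer of a stress between equivalent realisations is Connelly's idea \cite{Con05}.

\subsection{Terminology}

Fix $\ell\in\{0,1\}$ and integers $d>k>\ell$, and put $s=d-k$. If $\ell=0$, let $\pi$ be the identity map of $\C^d$ and let $\Gamma$ be the trivial group. If $\ell=1$, put
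\[
\rho(x)=x_1^2+x_2^2,\qquad \pi(x)=(\rho(x),x_3,\dots,x_d),
\]
and let $\Gamma=O(2)$ act on the first two coordinates. Fix degrees $D_1,\dots,D_s\geq 4(d+5)^2$. Given real polynomials $F_1,\dots,F_s$ of these degrees in $d-\ell$ variables, put
\[
Y=\{b\in\C^{d-\ell}:F_1(b)=\dots=F_s(b)=0\},\qquad X=\pi^{-1}(Y),\qquad M=X\cap\R^d.
\]
We call $M$ a \emph{general manifold of type $\ell$} if it is non-empty and the coefficients of the $F_i$ lie outside the proper algebraic set given by Lemma \ref{lem:general}. That set depends only on $d$, $k$, $\ell$ and the degrees. Such an $M$ is a smooth $k$-dimensional manifold, and it is a manifold of revolution if $\ell=1$. If some $D_i$ is even, then $M$ is compact and non-empty for a non-empty open set of coefficients.

Let $G=(V,E)$ have $n$ vertices. A \emph{framework} $(G,p)$ on $M$ is given by a point $p\in M^V$. Let $K$ be the field generated by the coefficients of the $F_i$, and write $\td$ for transcendence degree. A point $p\in X^V$ is \emph{generic} if $\td(K(p)/K)=kn$. Put $f_{uv}(p)=(p_u-p_v)\cdot(p_u-p_v)$ and $f=(f_e)_{e\in E}$, where the dot product is bilinear over $\C$. Points $p,q$ are \emph{equivalent} if $f(p)=f(q)$.

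The framework $(G,p)$ is \emph{globally rigid} if every equivalent $q\in M^V$ lies in the orbit $\Gamma p$. It is \emph{rigid} if this holds for all equivalent $q$ close to $p$. For generic $p$, the constant rank theorem shows that rigidity is equivalent to $df$ having rank $kn-\ell$ on $T_pM^V$; compare \cite{NOP}. In \cite{JMN} one asks instead that $q$ be congruent to $p$. The two definitions agree whenever $K_n$ is globally rigid in our sense, and in the settings below this holds for all large $n$.

Suppose that $\ell=0$. The \emph{reaction} of $\omega\in\R^E$ at a vertex $v$ is
\[
\sum_{uv\in E}\omega_{uv}(p_v-p_u).
\]
For $U\subseteq V$, we call $\omega$ a \emph{$U$-stress} if its reaction at each $v\notin U$ is normal to $M$ at $p_v$. Thus the vertices of $U$ are pinned, and the remaining forces are absorbed by the manifold. We say that $U$ \emph{braces} a vertex $v\notin U$ if some $U$-stress has a non-zero reaction at $v$ and is non-zero on at most $2k$ edges at $v$.

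\subsection{Results}

Our first theorem holds in every dimension and codimension.

\begin{thm}\label{thm:main}
Let $M$ be a compact general manifold of type $0$. A generic framework $(G,p)$ on $M$ is globally rigid if and only if its vertices can be ordered so that each is braced by the set of its predecessors. In particular, either all generic frameworks of $G$ on $M$ are globally rigid or none is.
\end{thm}

When the codimension is at least the dimension, the answer is combinatorial and we can allow rotational symmetry.

\begin{thm}\label{thm:count}
Let $M$ be a compact general manifold of type $\ell\in\{0,1\}$ with $d\geq 2k$. Let $(G,p)$ be a generic framework on $M$ with at least three vertices.
\begin{enumerate}[(i)]
\item $(G,p)$ is rigid if and only if $G$ has a spanning $(k,\ell)$-tight subgraph.
\item $(G,p)$ is globally rigid if and only if $G$ has a spanning $(k,\ell)$-tight subgraph, so does $G-e$ for every $e\in E$, and, when $\ell=1$, $G$ is 2-connected.
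\end{enumerate}
\end{thm}

So on these manifolds every $(k,0)$-circuit is globally rigid for type $0$, and a $(k,1)$-circuit is globally rigid for type $1$ exactly when it is 2-connected.

In any codimension, global rigidity on a manifold of high degree reduces to ranks in ordinary $d$-dimensional rigidity. For $W\subseteq V$, let $r_d(W)$ be the rank of the $d|W|$ columns belonging to $W$ in the rigidity matrix of a generic realisation of $G$ in $\R^d$.

\begin{thm}\label{thm:rank}
Let $M$ be a non-empty compact manifold of type $0$ as above. Suppose that the coefficients of the $F_i$ are algebraically independent over $\Q$ and that $D_i\geq 2n$ for all $i$. Then a generic framework $(G,p)$ on $M$ is globally rigid if and only if $r_d(W)>k|W|$ for every non-empty $W\subseteq V$.
\end{thm}

We also obtain a sufficient condition which involves no connectivity at all.

\begin{cor}\label{cor:degree}
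If $G$ has minimum degree at least $\binom{k+2}{2}$, then every generic framework of $G$ on a general manifold of type $0$ is globally rigid. For compact hypersurfaces the bound is best possible.
\end{cor}

Compactness is used only to prove that the conditions for global rigidity are necessary.

\subsection{Outline of paper}

Section \ref{sec:general} establishes the properties of general manifolds that we need. Section \ref{sec:bars} contains the key step, which compares two equivalent realisations at a vertex of small degree. In Section \ref{sec:second} we construct second realisations. In Section \ref{sec:proofs} we deduce the results above.

\section{General manifolds}\label{sec:general}

\subsection{Preliminaries}

All fields other than $\R$ and $\C$ are countable subfields of $\C$. A \emph{conjugate} of a point over a field $L$ is its image under an automorphism of $\C$ fixing $L$. We use four standard facts about characteristic zero.

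\begin{enumerate}[(F1)]
\item Let $p$ be a generic point of an irreducible variety over $L$, and let $\Phi$ be a finite family of rational functions defined over $L$. The differentials of $\Phi$ at $p$ have rank $\td(L(\Phi(p))/L)$. The space of linear dependencies among them has a basis with entries in $L(\Phi(p))$.
\item Let $L$ be algebraically closed and let $p,q$ be points. Then $q$ has a conjugate $q^*$ over $L$ which is algebraically independent from $p$ over $L$. We have $L(p)\cap L(q^*)=L$, and every polynomial equation over $L$ satisfied by $(p,q^*)$ is satisfied by $(p,q)$.
\item Let $g$ be a polynomial map of maximum rank $r$ on a smooth irreducible variety, both defined over $L$. If $\td(L(z)/L)=r$, then $g$ has rank $r$ at every point of $g^{-1}(z)$.
\item Suppose that $X$ is irreducible and $p\in X^V$ is generic. Let $h$ be a polynomial over $K$. If $h(q)=h(p)$ for every generic $q\in X^V$ equivalent to $p$, then the same holds for every $q\in X^V$ equivalent to $p$.
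\end{enumerate}

Here (F3) is the algebraic form of Sard's theorem. For (F4), note that $h(p)$ is fixed by all automorphisms of $\C$ over $K(f(p))$, so it lies in that field. Hence $Q(f)h=P(f)$ on $X^V$ for some polynomials $P,Q$ with $Q(f(p))\neq0$.

\subsection{Contacts}

Let $Z=\C^d$ if $\ell=0$, and let $Z=\{x\in\C^d:\rho(x)\neq0\}$ if $\ell=1$. Let $\A$ be the space of functions on $Z$ spanned by $1,x_1,\dots,x_d$ and $x\cdot x$, together with $x_1^2/\rho(x)$ and $x_1x_2/\rho(x)$ if $\ell=1$. Thus $\dim\A\leq d+4$.

Let $\G$ be a subspace of $\A\oplus\A$. A pair $(x,x')$ of points of $X\cap Z$ is a \emph{$\G$-contact} if
\begin{itemize}
\item $g(x)=g'(x')$ for all $(g,g')\in\G$; and
\item for some $(g,g')\in\G$, the gradients $\nabla g(x)$ and $\nabla g'(x')$ are both non-zero and normal to $X$.
\end{itemize}
Here \emph{normal} means lying in the span of the gradients of the $F_i\circ\pi$ at the point concerned. Put $N=(d+5)^2$. The third part of the next lemma is an algebraic instance of multijet transversality.

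\begin{lem}\label{lem:general}
There is a proper algebraic set of coefficient vectors, defined over $\Q$, outside which the following hold.
\begin{enumerate}[(a)]
\item Every subfamily of the polynomials $F_i\circ\pi$ defines an irreducible variety, on which their gradients are everywhere linearly independent.
\item No non-zero polynomial of degree less than $\min_i D_i$ vanishes on $Y$.
\item For no subspace $\G$ are there $\G$-contacts $(x^j,x'^j)$, $1\leq j\leq N$, such that either
\begin{itemize}
\item the $2N$ points $\pi(x^j),\pi(x'^j)$ are distinct; or
\item the points $\pi(x^j)$ are distinct and the points $\pi(x'^j)$ are all equal.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Bertini's theorem, since $\dim Y=k-\ell\geq1$. Part (b) holds because the ideal of a smooth projective complete intersection is generated by its defining equations.

For (c), put $t=d-\ell$ and first fix $\G$. Let $S$ be the constructible set of all $(x,x',\nu,\nu')$, where $x,x'\in Z$ and $\nu,\nu'$ are linear forms on $\C^t$, such that $g(x)=g'(x')$ for all $(g,g')\in\G$ and
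\[
dg_x=\nu\circ d\pi_x,\qquad dg'_{x'}=\nu'\circ d\pi_{x'}
\]
for some $(g,g')\in\G$. This set does not depend on the $F_i$. Let $\bar S$ be its image under $(x,x',\nu,\nu')\mapsto(\pi(x),\pi(x'),\nu,\nu')$.

Split $S$ into finitely many smooth irreducible pieces. Take one piece, and let $B\subseteq\C^{2t}$ be the closure of the set of its points $(\pi(x),\pi(x'))$. The functions $g(x)-g'(x')$ vanish on $S$. So any tangent vector to the piece, with first two components $\xi,\xi'$, satisfies $\nu(d\pi\,\xi)=\nu'(d\pi\,\xi')$. The map to $B$ is a submersion on a dense open subset, and there $(\nu,-\nu')$ is conormal to $B$. The conormal variety of $B$ has dimension $2t$, so $\dim\bar S\leq 2t$.

Now discard the points with $\nu=0$ or $\nu'=0$, and take $(\nu,\nu')$ up to a common scalar. Since $\bar S$ is invariant under such scaling, what remains has dimension at most $2t-1$. The subspace $\G$ varies in Grassmannians of dimension at most $(d+4)^2$. Hence the $N$-tuples of such points which arise from a common $\G$ form a constructible set of dimension at most
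\begin{equation}\label{eq:dim}
(d+4)^2+N(2t-1)<2Nt.
\end{equation}

Fix one such tuple whose $2N$ points of $\C^t$ are distinct. If it comes from contacts of $X$, then at each of these points $b$ we have $F(b)=0$, and the corresponding non-zero linear form lies in the row space of the $s\times t$ matrix $dF_b$. The first condition has codimension $s$. The matrices satisfying the second form a set of dimension at most $s+(s-1)t$, so that condition has codimension at least $t-s$. Since $D_i\geq4N-1$, the values and first derivatives of the $F_i$ at $2N$ distinct points can be prescribed freely. So the tuple imposes a condition of codimension at least $2Nt$ on the coefficients. By \eqref{eq:dim}, the first alternative in (c) occurs only within a proper algebraic set.

For the second alternative, fix also the common value $b'$ of the $\pi(x'^j)$, and add the equation $\pi(x')=b'$ to the definition of $S$. Then $\nu(d\pi\,\xi)=0$. As before, the pairs $(\pi(x),\nu)$, with $\nu\neq0$ taken up to a scalar, form a set of dimension at most $t-1$. The $N$-tuples now form a set of dimension at most $(d+4)^2+t+N(t-1)<Nt$, and each imposes a condition of codimension at least $Nt$.
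\end{proof}

From now on $M$ is general. By Lemma \ref{lem:general}(b) and the invariance of $X$ under $\Gamma$, no affine hyperplane contains $X$.

\begin{lem}\label{lem:contact}
Let $L\supseteq K$ be algebraically closed. Let $\G$ be spanned by pairs of functions with coefficients in $L$, and let $(x,x')$ be a $\G$-contact with $\pi(x)\neq\pi(x')$. Then $\pi(x)$ and $\pi(x')$ have all their coordinates in $L$.
\end{lem}

\begin{proof}
Suppose not. By symmetry we may assume that $\pi(x)$ has a coordinate outside $L$. Use (F2) to choose $N$ conjugates $(x^j,x'^j)$ of $(x,x')$ which are algebraically independent from one another over $L$. Each is a $\G$-contact. A point with a coordinate outside $L$ cannot occur as an image under $\pi$ in two different conjugates. So the first alternative of Lemma \ref{lem:general}(c) occurs if $\pi(x')$ also has a coordinate outside $L$, and the second occurs otherwise.
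\end{proof}

\section{Vertices of small degree}\label{sec:bars}

Throughout this section $p,q\in X^V$ are generic and equivalent. Put
\[
W=\{v\in V:\pi(p_v)\neq\pi(q_v)\},\qquad U=V\setminus W,\qquad K_U=K(\pi(p_u):u\in U).
\]

\subsection{Bars}

If $\ell=0$, put $\beta_e=f_e$ and call every edge \emph{split}. If $\ell=1$, put $w(x)=x_1+\sqrt{-1}\,x_2$ and $\tau(x)=w(x)^2/\rho(x)$. For an edge $uv$ define
\begin{align*}
\beta_{uv}(p)&=\rho(p_u)+\rho(p_v)+\sum_{i\geq3}(p_{u,i}-p_{v,i})^2,\\
\alpha_{uv}(p)&=\frac{(p_{u,1}p_{v,1}+p_{u,2}p_{v,2})^2}{\rho(p_u)\rho(p_v)}
=\frac14\left(\frac{\tau(p_u)}{\tau(p_v)}+2+\frac{\tau(p_v)}{\tau(p_u)}\right).
\end{align*}
Thus $\beta_{uv}$ depends only on $\pi(p_u)$ and $\pi(p_v)$, and
\begin{equation}\label{eq:split}
(f_{uv}-\beta_{uv})^2=4\alpha_{uv}\,\rho(p_u)\rho(p_v).
\end{equation}
In this case we call $e$ \emph{split} if $\alpha_e(p)=\alpha_e(q)$ and $\beta_e(p)=\beta_e(q)$.

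The following functions take the same values at $p$ and $q$. We call them \emph{bars}.
\begin{itemize}
\item There is a \emph{profile bar} $\beta_e$ for each split edge $e$ with an end in $W$.
\item There is a \emph{length bar} $f_e$ for each edge $e$ which is not split.
\item If $\ell=1$, there is an \emph{angle bar} $\alpha_e$ for each edge $e$ of a fixed maximal forest of split edges.
\end{itemize}
A bar \emph{meets} the ends of its edge. When $\ell=0$ there are only profile bars.

A \emph{relation} is a complex vector $\omega$, indexed by the bars, such that $\sum_\varphi\omega_\varphi\,d\varphi$ vanishes on
\[
\{\xi\in T_pX^V: d\pi(\xi_u)=0\text{ for all }u\in U\}.
\]
By (F1), a set of bars supports a non-zero relation exactly when its values at $p$ are algebraically dependent over $K_U$. The \emph{reaction} of $\omega$ at $v\in W$ is $\sum_\varphi\omega_\varphi\nabla_v\varphi(p)$, where $\nabla_v$ is the gradient with respect to $p_v$. It is normal to $X$. When $\ell=0$, every $U$-stress restricts to a relation, and the two notions of reaction differ by a factor of two.

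Let $\Phi$ be the support of a relation. If $\ell=1$, then rotating a single point $p_v$ about the axis fixes all profile bars. By genericity it changes each length bar and angle bar at $v$ to first order. Therefore
\begin{equation}\label{eq:two}
\text{no vertex meets exactly one of the length and angle bars of $\Phi$.}
\end{equation}
We call a vertex $v$ \emph{active} in the following two cases, and define $\Phi_v$ and $k_v$ accordingly.
\begin{enumerate}
\item The vertex $v$ meets a length bar of $\Phi$. Then $\Phi_v$ consists of all bars of $\Phi$ meeting $v$. We put $k_v=k$ if $v\in W$, and $k_v=1$ if $v\in U$.
\item The vertex $v$ lies in $W$ and meets a profile bar of $\Phi$, but no length bar of $\Phi$. Then $\Phi_v$ consists of the profile bars of $\Phi$ meeting $v$, and $k_v=k-\ell$.
\end{enumerate}

\subsection{Vanishing reactions}

\begin{lem}\label{lem:key}
Let $\omega$ be a relation with support $\Phi$, and let $v$ be an active vertex with $|\Phi_v|\leq2k_v$. Then $v\in W$, and the reaction of $\omega$ at $v$ is zero.
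\end{lem}

\begin{proof}
Let $K_\Phi$ be the field generated over $K_U$ by the values at $p$ of the bars in $\Phi$. Let $K_0$ be the subfield generated over $K_U$ by those in $\Phi\setminus\Phi_v$. Since $\omega$ is non-zero on $\Phi_v$, (F1) gives
\[
r:=\td(K_\Phi/K_0)\leq|\Phi_v|-1<2k_v.
\]

Keep $U$, $W$ and $\Phi$ fixed, and replace $q$ by a conjugate over the algebraic closure of $K_\Phi$ which is algebraically independent from $p$ over that field. The new $q$ is generic, and the isomorphism $\sigma:K(p)\to K(q)$ sending $p$ to $q$ fixes $K_\Phi$. By (F2), we still have $\pi(p_u)\neq\pi(q_u)$ for all $u\in W$, and the edges of length bars are still not split.

Let $y$ consist of the points $p_u$ with $u\neq v$. If $\ell=1$ and $v$ meets no length bar of $\Phi$, include $\tau(p_v)$ in $y$ as well. In every case
\[
K_0\subseteq K_U(y)\qquad\text{and}\qquad\td(K(p)/K_U(y))=k_v.
\]
Put $c=\td(K_U(y)/K_0)$, and let $L$ be the algebraic closure of $K_U(y,\sigma(y))$. Then $\td(L/K_0)\leq2c$. Each of $K(p)$ and $K(q)$ has transcendence degree $c+k_v-r$ over $K_\Phi$. By independence,
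\[
\td(K(p,q)/K_0)=r+2(c+k_v-r)>2c.
\]
So $p_v$ or $q_v$ has a coordinate outside $L$.

\medskip
\noindent\textbf{Claim.} \emph{One of $\pi(p_v)$ and $\pi(q_v)$ has a coordinate outside $L$.}
\smallskip

Suppose not. Then $\ell=1$. A point $x\in Z$ is algebraic over $\pi(x)$ and $\tau(x)$, so $\tau(p_v)$ was not included in $y$. Hence $\Phi$ contains a length bar $f_{uv}$. Put $w=w(p_v)$ and $w'=w(q_v)$. For each neighbour $a$ of $v$, the equation $f_{av}(p)=f_{av}(q)$ reads
\begin{equation}\label{eq:laurent}
\beta_{av}(p)-A_aw-B_aw^{-1}=\beta_{av}(q)-A'_aw'-B'_aw'^{-1}.
\end{equation}
Here $A_a=\rho(p_a)/w(p_a)$ and $B_a=\rho(p_v)w(p_a)$, and $A'_a,B'_a$ are defined likewise from $q$. These four numbers are non-zero, and all six coefficients in \eqref{eq:laurent} lie in $L$. One of $w,w'$ is transcendental over $L$, so by \eqref{eq:laurent} both are.

By \eqref{eq:two}, $\Phi$ contains a length bar or an angle bar on a second edge $av$. We show in each case that $w'=\lambda w^{\pm1}$ for some $\lambda\in L$.

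If it is an angle bar, then $\tau(q_v)/\tau(q_a)=(\tau(p_v)/\tau(p_a))^{\pm1}$, and we take square roots. If it is a length bar, then $A'_u/B'_u\neq A'_a/B'_a$, because $\tau(q_u)\neq\tau(q_a)$. So we can solve the equations \eqref{eq:laurent} for $u$ and $a$, expressing both $w'$ and $w'^{-1}$ as $L$-linear combinations of $1,w,w^{-1}$. The units of $L[w,w^{-1}]$ are monomials, so again $w'=\lambda w^{\pm1}$.

Substitute this in \eqref{eq:laurent} for the edge $uv$ and compare coefficients. We obtain
\[
\beta_{uv}(p)=\beta_{uv}(q)\qquad\text{and}\qquad\{A_uw,B_uw^{-1}\}=\{A'_uw',B'_uw'^{-1}\}.
\]
The ratio of $A_uw$ to $B_uw^{-1}$ is $\tau(p_v)/\tau(p_u)$, and similarly for $q$. Hence $\alpha_{uv}(p)=\alpha_{uv}(q)$, and $uv$ is split. This contradiction proves the claim.

\medskip
Since $K_U\subseteq L$, the claim shows that $v\in W$. Suppose that the reaction of $\omega$ at $v$ is non-zero. By (F1) we may replace $\omega$ by a relation which is supported in $\Phi$, has entries in $K_\Phi$, and still has non-zero reaction at $v$.

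Let $\varphi\in\Phi$ be a bar on an edge $uv$. Regard it as a function of the position of $v$, with $u$ placed at $p_u$ or at $q_u$. This gives functions $g_\varphi,g'_\varphi\in\A$, with coefficients in $L$, such that $g_\varphi(p_v)=g'_\varphi(q_v)$. Let $\G$ be spanned by the pairs $(g_\varphi,g'_\varphi)$.

The gradient of $\sum\omega_\varphi g_\varphi$ at $p_v$ is the reaction, so it is non-zero and normal to $X$. Applying $\sigma$, which fixes $\omega$, shows the same for $\sum\omega_\varphi g'_\varphi$ at $q_v$. Thus $(p_v,q_v)$ is a $\G$-contact. As $v\in W$, Lemma \ref{lem:contact} now contradicts the claim.
\end{proof}

\begin{lem}\label{lem:independent}
If $d\geq2k$, then the values of the bars at $p$ are algebraically independent over $K_U$.
\end{lem}

\begin{proof}
Suppose not, and let $\omega$ be a non-zero relation with minimal support $\Phi$. Then $|\Phi|=\td(K_\Phi/K_U)+1$, with $K_\Phi$ as in the previous proof. Let $A$ be the set of active vertices. The angle bars form a forest, so $A\neq\emptyset$ by \eqref{eq:two}. We first find $v\in A$ with $|\Phi_v|\leq2k_v$.

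Suppose that $\Phi$ contains a length bar or an angle bar. Let $C$ be the set of vertices which meet an angle bar of $\Phi$ but no length bar of $\Phi$. By \eqref{eq:split}, $K_\Phi$ is algebraic over the field generated by $K_U$, the points $\pi(p_v)$ with $v\in A\cap W$, and the ratios $\tau(p_u)/\tau(p_v)$ for vertices $u,v$ meeting length or angle bars of $\Phi$. Hence
\[
|\Phi|\leq\sum_{v\in A}k_v+|C|.
\]
Each $v\in C$ meets at least two angle bars of $\Phi$, and if $v$ is active these are not in $\Phi_v$. Counting ends of bars gives $\sum_{v\in A}|\Phi_v|+2|C|\leq2|\Phi|$. So the required vertex exists.

Suppose instead that $\Phi$ contains only profile bars. Then $|\Phi|\leq(k-\ell)|A|+1$. If $|A|\geq3$, then
\[
\sum_{v\in A}|\Phi_v|\leq2|\Phi|<(2(k-\ell)+1)|A|.
\]
If $|A|\leq2$, then at most $|A|-1$ bars have both ends in $A$, so $\sum_{v\in A}|\Phi_v|\leq(k-\ell+1)|A|$. In both cases the required vertex exists.

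By Lemma \ref{lem:key}, $v\in W$ and the reaction at $v$ is zero. If $\ell=0$, the reaction is a non-trivial combination of at most $2k\leq d$ vectors $p_v-p_u$. These are linearly independent, because $p$ is generic and $X$ lies in no hyperplane. This is a contradiction.

If $\ell=1$, let $\eta=(-p_{v,2},p_{v,1},0,\dots,0)$, and note that $\eta\notin\eta^\perp$. Consider the gradient at $v$ of a bar on $uv$.
\begin{itemize}
\item For an angle bar it is a multiple of $\eta$.
\item For a profile bar it is $2p_v-2(0,0,p_{u,3},\dots,p_{u,d})$. As $p_u$ varies over $X$, these vectors span $\eta^\perp$.
\item For a length bar it is $2(p_v-p_u)$. As $p_u$ varies over $X$, these vectors span $\C^d$.
\end{itemize}
Make a list which starts with $\eta$ if $v$ meets an angle bar of $\Phi$. Continue with the gradients of the profile bars of $\Phi$ at $v$, and then with those of its length bars at $v$. Since $|\Phi_v|\leq2k_v$, the list has at most $2k\leq d$ vectors, and at most $d-1$ of them come from profile bars. The profile and length bars go to distinct neighbours, so by genericity each vector lies outside the span of its predecessors. As $v$ is active, the reaction is a non-trivial combination of the list. This is again a contradiction.
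\end{proof}

\section{Finding a second realisation}\label{sec:second}

In this section $(G,p)$ is a generic framework on $M$. Both constructions below follow a closed curve of configurations, as in Hendrickson's proof \cite{Hen}. For surfaces, results like the first lemma appear in \cite{JMN}.

\begin{lem}\label{lem:hendrickson}
Suppose that $M$ is compact, $n\geq3$ and $(G,p)$ is globally rigid. Then $(G-e,p)$ is rigid for every $e\in E$. If $\ell=1$, then $G$ is 2-connected.
\end{lem}

\begin{proof}
Suppose that $(G-e,p)$ is not rigid. Since $(G,p)$ is rigid, the squared edge lengths of $(G-e,p)$ have transcendence degree $kn-\ell-1$ over $K$. By (F3), the points of $M^V$ which give $G-e$ these lengths form a compact manifold $\Sigma$ of dimension $\ell+1$.

The group $\Gamma$ acts freely on $\Sigma$. Indeed, if $\ell=1$, then a configuration with a non-trivial stabiliser can be rotated into the hyperplane $x_2=0$. Its squared edge lengths then have transcendence degree at most $(k-1)n<kn-2$.

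So $\Sigma/\Gamma$ is a union of circles. The function $f_e$ on $\Sigma/\Gamma$ has non-zero derivative at the class of $p$, and therefore takes the same value at some other class. This contradicts global rigidity.

Finally, let $\ell=1$ and suppose that $G-v$ is disconnected for some $v$. Reflect one component of $G-v$ in the hyperplane containing the axis and $p_v$. The result is equivalent to $p$, and by genericity it is not in $\Gamma p$.
\end{proof}

For the rest of this section let $\ell=0$. Fix any proper subset $U$ of $V$, put $W=V\setminus U$, and let $E_W$ be the set of edges with an end in $W$. We identify $U$-stresses with their restrictions to $E_W$. Holding $p_u$ fixed for $u\in U$ gives a map
\[
f_W=(f_e)_{e\in E_W}:X^W\to\C^{E_W}.
\]
The $U$-stresses are the row dependencies of its differential at $p$. Let $r\leq k|W|$ be the rank of this differential. For $v\in W$, let $r_v$ be the drop in rank when the rows of the edges at $v$ are deleted.

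\begin{lem}\label{lem:low}
\leavevmode
\begin{enumerate}[(a)]
\item Some $v\in W$ has $r_v\leq2k$. If there is a non-zero $U$-stress, then some $v\in W$ has $r_v<2k$.
\item If $r_v<2k$ and some $U$-stress has non-zero reaction at $v$, then $U$ braces $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $B\subseteq E_W$ index a basis of the rows. Then $r_v\leq\deg_B(v)$ for all $v\in W$, and
\[
\sum_{v\in W}\deg_B(v)\leq2|B|\leq2k|W|.
\]
This gives the first statement. Suppose that $r_v\geq2k$ for all $v\in W$. Then every basis is a $2k$-regular graph on $W$. Since $G$ is simple, no two bases differ by the exchange of one edge. No row is zero, by Lemma \ref{lem:general}(b). So the rows are independent.

(b) Restrict the $U$-stresses to the edges at $v$. The restrictions form a subspace of codimension $r_v$, and such a subspace is spanned by vectors with at most $r_v+1$ non-zero entries. The reaction at $v$ is a linear function of the restriction, so it is non-zero on one of these vectors.
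\end{proof}

\begin{lem}\label{lem:release}
Suppose that $M$ is compact and that $v\in W$ has $r_v\leq2k$. If every $U$-stress has zero reaction at $v$, then $(G,p)$ is not globally rigid.
\end{lem}

\begin{proof}
If $r<k|W|$, then $(G,p)$ is not rigid. So assume that $r=k|W|$. In particular $v$ has a neighbour. Let $X^+$ be the variety defined by $F_2,\dots,F_s$. Extend $f_W$ to the smooth irreducible variety $P=X^{W\setminus\{v\}}\times X^+$, which has dimension $r+1$. We first show that the maximum rank of $f_W$ on $P$ is still $r$.

Place $v$ at an arbitrary point $x\in\C^d$, and keep the other vertices at $p$. Let $J(x)$ be the differential of $f_W$ at this configuration, on the space
\[
\Bigl(\bigoplus_{u\in W\setminus\{v\}}T_{p_u}X\Bigr)\oplus\C^d.
\]
The row dependencies of $J(p_v)$ are the $U$-stresses with zero reaction at $v$. By hypothesis, $\rank J(p_v)=r$.

The rows of the edges not at $v$ do not depend on $x$, and they have rank $r-r_v$. The other rows are affine functions of $x$. Working modulo the span of the constant rows, we see that the condition $\rank J(x)\leq r$ is the vanishing of certain minors of order $r_v+1$. These are polynomials in $x$ of degree at most $2k+1$, with coefficients in $K(p_u:u\neq v)$. They vanish at $p_v$, which is a generic point of $X$ over that field. So they vanish on $X$, and by Lemma \ref{lem:general}(b) they vanish identically. Since the other vertices are generic, $f_W$ has maximum rank $r$ on $P$.

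By (F3), applied over $K(p_u:u\in U)$, the real points of $P$ at which $f_W=f_W(p)$ form a smooth curve. This curve is compact, because $M$ is compact and $v$ stays at a fixed distance from a neighbour.

On the circle through $p$, consider the function $q\mapsto F_1(q_v)$. It vanishes at $p$. Its derivative there is non-zero, because $df_W$ is injective on the tangent space of $X^W$. So it has a second zero. Together with the fixed vertices of $U$, this zero gives a point of $M^V$ which is equivalent to $p$ and different from it.
\end{proof}

\section{The characterisations}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $U$ braces $v$, then so does every superset of $U$ avoiding $v$. Hence the required ordering exists if and only if
\begin{equation}\label{eq:brace}
\text{every proper subset $U$ of $V$ braces some vertex.}
\end{equation}

Suppose that \eqref{eq:brace} holds. By (F4), it suffices to show that $q=p$ for each generic $q\in X^V$ equivalent to $p$. Define $U$ and $W$ as in Section \ref{sec:bars}. If $W\neq\emptyset$, then $U$ braces some $v\in W$. This gives a relation with $|\Phi_v|\leq2k=2k_v$ and with non-zero reaction at $v$, contrary to Lemma \ref{lem:key}.

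Conversely, suppose that a proper subset $U$ braces no vertex. By Lemma \ref{lem:low}, there is a vertex $v\notin U$ with $r_v\leq2k$ at which every $U$-stress has zero reaction. Lemma \ref{lem:release} shows that $(G,p)$ is not globally rigid.

Finally, whether $U$ braces $v$ is a question of linear algebra over $K(p)$. Any two generic points of $X^V$ are related by a field isomorphism over $K$, so the answer does not depend on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
If $(G,p)$ is rigid, choose $kn-\ell$ edges with independent differentials. A non-empty set $S$ of vertices induces at most $k|S|-\ell$ of them, so they form a spanning $(k,\ell)$-tight subgraph. Together with Lemma \ref{lem:hendrickson}, this proves necessity in both parts.

For sufficiency, let $q\in X^V$ be generic and equivalent to $p$, and use the notation of Section \ref{sec:bars}. Let $\mathcal P$ be the partition of $V$ into the components of the graph of split edges. Let $E'$ be the set of edges which have an end in $W$ or are not split. The number of bars is $|E'|+\ell(n-|\mathcal P|)$.

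Let $H$ be a spanning $(k,\ell)$-tight subgraph of $G$. Each edge outside $E'$ has both ends in $S\cap U$ for some $S\in\mathcal P$. At least $|\mathcal P|-|W|$ of the sets $S\cap U$ are non-empty. So $H$ has at most $k|U|-\ell(|\mathcal P|-|W|)$ edges outside $E'$, and therefore
\begin{equation}\label{eq:bars}
|E'\cap E(H)|+\ell(n-|\mathcal P|)\geq(k-\ell)|W|+\ell(n-1).
\end{equation}
Let $K'$ be the field generated over $K_U$ by the values of all the bars. We have $\td(K_U/K)=(k-\ell)|U|$. So Lemma \ref{lem:independent} and \eqref{eq:bars} give
\begin{equation}\label{eq:td}
\td(K'/K)\geq kn-\ell+|E'\setminus E(H)|.
\end{equation}

(i) Let $L$ be the algebraic closure of $K(f(p))$. Choose $q$ to be a conjugate of $p$ over $L$ which is algebraically independent from $p$ over $L$. Then $K'\subseteq K(p)\cap K(q)\subseteq L$. By \eqref{eq:td} we have $\td(L/K)\geq kn-\ell$, so $(G,p)$ is rigid by (F1).

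(ii) Let $q$ be any generic point equivalent to $p$, and suppose that $W\neq\emptyset$. Since $G$ has no isolated vertices, some edge $e$ has an end in $W$. Choose $H$ inside $G-e$. Then \eqref{eq:td} gives $\td(K'/K)>kn-\ell$. This is impossible, because $K'$ is generated by values of $\Gamma$-invariant functions on $X^V$. So $W=\emptyset$.

By (F4), every $q\in M^V$ equivalent to $p$ therefore satisfies $\pi(q_v)=\pi(p_v)$ for all $v$. If $\ell=0$, we are done.

If $\ell=1$, let $\theta_v$ and $\theta'_v$ be the polar angles of $p_v$ and $q_v$ about the axis. For each edge $uv$ we have $\cos(\theta'_u-\theta'_v)=\cos(\theta_u-\theta_v)$. So there is a sign $\varepsilon_{uv}$ with
\[
\theta'_u-\theta'_v\equiv\varepsilon_{uv}(\theta_u-\theta_v)\pmod{2\pi}.
\]
The numbers $\exp(\sqrt{-1}\,\theta_v)$ are algebraically independent. Summing around a cycle therefore shows that all edges of the cycle have the same sign. Any two edges of a 2-connected graph lie on a common cycle, so all the signs agree. Hence $q\in\Gamma p$.
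\end{proof}

Let $R(p)$ denote the usual $|E|\times dn$ rigidity matrix of $(G,p)$ in $\R^d$, and let $R_W(p)$ consist of its columns belonging to $W$.

\begin{lem}\label{lem:columns}
Let $M$ be a compact general manifold of type $0$, and let $(G,p)$ be generic and globally rigid on $M$. Then $\rank R_W(p)>k|W|$ for every non-empty $W\subseteq V$.
\end{lem}

\begin{proof}
Since $(G,p)$ is rigid, the restriction of $R_W(p)$ to $\bigoplus_{v\in W}T_{p_v}M$ has rank $k|W|$. The row dependencies of this restriction are the $(V\setminus W)$-stresses. By \eqref{eq:brace}, one of them has a non-zero reaction at a vertex of $W$, so it is not a row dependency of $R_W(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The manifold $M$ is general, since the exceptional set in Lemma \ref{lem:general} is defined over $\Q$. As $D_i\geq2n$, the values and first derivatives of the $F_i$ at $n$ distinct points can be prescribed freely. So the pairs consisting of a coefficient vector and $n$ distinct common zeros form an irreducible variety. By transcendence degree, $(F,p)$ is a generic point of it over $\Q$. It follows that the coordinates of the points $p_v$ and of the vectors $\nabla F_i(p_v)$ are algebraically independent over $\Q$. In particular $\rank R_W(p)=r_d(W)$, and Lemma \ref{lem:columns} gives necessity.

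Now suppose that $r_d(W)>k|W|$ for all non-empty $W$. We use Rado's theorem \cite{Rad} in the following form: if one generic vector is chosen from each of the subspaces $A_j$, $j\in I$, then the span of these vectors has dimension
\[
\min_{J\subseteq I}\Bigl(\dim\sum_{j\in J}A_j+|I\setminus J|\Bigr).
\]
Let $\mathcal M=\ker R(p)$, and let $A_u\subseteq\mathcal M^*$ be spanned by the coordinate functions at $u$. The elements of $\mathcal M$ which vanish outside $W$ form a space of dimension $d|W|-r_d(W)$. So for $W\neq\emptyset$ the subspace $\sum_{u\notin W}A_u$ has codimension at most $s|W|-1$ in $\mathcal M^*$.

Fix a vertex $v$. By Rado's theorem, the forms $\xi\mapsto\nabla F_i(p_u)\cdot\xi_u$ with $(u,i)\neq(v,1)$ span $\mathcal M^*$. So the omitted form is a linear combination of these forms and of the rows of $R(p)$. The coefficients of the rows give an $\emptyset$-stress. Its reaction at $v$ is non-zero, since the vectors $\nabla F_i(p_v)$ are independent.

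Thus every vertex has a non-zero reaction in some $\emptyset$-stress. An $\emptyset$-stress is a $U$-stress for every $U$, so Lemma \ref{lem:low} gives \eqref{eq:brace}. Theorem \ref{thm:main} completes the proof.
\end{proof}

The last proof uses a random ordering of the vertices, an idea taken from Vill\'anyi \cite{Vil}.

\begin{proof}[Proof of Corollary \ref{cor:degree}]
We verify \eqref{eq:brace}, whose sufficiency did not use compactness. Let $W=V\setminus U$ be non-empty, and order $V$ uniformly at random. Let each $v\in W$ select $k+1$ of its edges to earlier vertices, or all of them if there are fewer. The number of earlier neighbours of $v$ is uniform on $\{0,\dots,\deg v\}$. So the expected number of edges selected by $v$ is
\[
k+1-\binom{k+2}{2}\Big/(\deg v+1)>k.
\]
Hence, for some ordering, more than $k|W|$ edges are selected. They support a non-zero $U$-stress.

Let $v$ be the last vertex of $W$ which meets the support. All edges of the support at $v$ were selected by $v$, so there are at most $k+1\leq\min\{d,2k\}$ of them. The corresponding vectors $p_v-p_u$ are independent, so the reaction at $v$ is non-zero. Thus $U$ braces $v$.

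For sharpness, let $d=k+1$ and $m=\binom{d+1}{2}=\binom{k+2}{2}$. Take a disjoint union of copies of $K_m$, and let $W$ be the vertex set of one copy. The minimum degree is $m-1$, and $\rank R_W(p)\leq dm-\binom{d+1}{2}=km$. By Lemma \ref{lem:columns}, the framework is not globally rigid.
\end{proof}

\section{Concluding remarks}

\noindent 1. For type $0$, the hypothesis $d\geq2k$ in Theorem \ref{thm:count} cannot be weakened. If $d<2k$, then $K_{2k+1}$ is $(k,0)$-tight but dependent in $\R^d$, so (i) fails. For (ii), join $K_{2k+1}$ to $K_{2k+2}$ by one edge. Every non-empty set $W$ of vertices meets more than $k|W|$ edges. So by Hall's theorem there is a spanning $(k,0)$-tight subgraph after any edge is deleted. However, the vertex set $W$ of $K_{2k+1}$ has $\rank R_W(p)\leq k|W|$, and Lemma \ref{lem:columns} rules out global rigidity.

\medskip
\noindent 2. The condition in Theorem \ref{thm:main} can be tested greedily. Start with $U=\emptyset$, and choose $v\notin U$ with $r_v$ as small as possible. If some $U$-stress has a non-zero reaction at $v$, then $U$ braces $v$ by Lemma \ref{lem:low}, and we add $v$ to $U$ and repeat. Otherwise Lemma \ref{lem:release} shows that the framework is not globally rigid. This takes $O(n^2)$ rank computations at $p$.

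\medskip
\noindent 3. Our results concern general manifolds, and they do not cover particular surfaces of low degree such as the cone and the ellipsoid of \cite{JMN}. We have not tried to optimise the bound $4(d+5)^2$. We also do not know whether the degree bound in Theorem \ref{thm:rank} can be made independent of $n$.

\end{document}
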